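\documentclass[reqno]{amsart}
\usepackage{amscd,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{prp}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{lma}{Lemma}
\newtheorem{qst}{Question}
\newtheorem*{thmK}{Theorem (Kervaire)}
\newtheorem*{thmH}{Theorem (Haefliger)}
\theoremstyle{definition}
\newtheorem{dfn}{Definition}
\newtheorem{rmk}{Remark}

\newcommand{\R}{{\mathbb{R}}}
\newcommand{\Z}{{\mathbb{Z}}}
\newcommand{\Sq}{\operatorname{Sq}}
\newcommand{\St}{\operatorname{St}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\Emb}{\mathbf{Emb}}
\newcommand{\st}{{\rm s}}

\begin{document}
\title[Embedded spheres with non-trivial Smale invariant]
{The largest codimension of an embedded sphere with non-trivial Smale invariant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\kappa(n)$ be the largest codimension in which an embedding of the
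$n$-sphere into Euclidean space can fail to be regularly homotopic to the
standard embedding. Kervaire proved that $\kappa(n)\le(n+1)/2$, and Hughes
and Melvin asked for its value. We compute $\kappa(n)$ for every $n>70$
which is not of the form $2^j-3$ or $2^j-4$. The difference $2\kappa(n)-n$
then depends only on $n$ modulo $16$ and takes the values $1,0,-2,-4,-6$.

In these dimensions $\kappa(n)$ is also the largest codimension in which an
embedded $n$-sphere can have a non-trivial normal bundle. Both excluded
sequences contain genuine exceptions, caused by Mahowald's elements $\eta_j$
and by the Kervaire invariant.
\end{abstract}

\maketitle

\section{Introduction}
Smale \cite{Sm} showed that the regular homotopy classes of immersions
$S^n\to\R^{n+k}$, $k\ge2$, form the group $\pi_n(SO/SO_k)$. It is natural to
ask which of these classes contain embeddings. In high codimension the answer
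is given in \cite{K}:
\begin{thmK}
If $2k>n+1$ then all embeddings $S^n\to\R^{n+k}$ are regularly homotopic to
the standard one. In particular, their normal bundles are trivial.
\end{thmK}

In lower codimension both conclusions may fail. Haefliger \cite{Hae} found an
embedding $S^{11}\to\R^{17}$ with non-trivial normal bundle, and Hughes and
Melvin \cite{HM} found embeddings $S^{4j-1}\to\R^{4j+1}$ with non-trivial
Smale invariant. The latter authors asked, for given $n$, for the largest
Euclidean space in which $S^n$ has an embedding with non-trivial Smale
invariant. We write its dimension as $n+\kappa(n)$.

Ekholm and Sz\H ucs \cite{ES} answered this question for $n=4j-1$. Their
formulas show that the embeddings of Hughes and Melvin stay non-trivial in
$\R^{6j-1}$, so that Kervaire's bound is attained, a fact which goes back to
Haefliger. This case is detected rationally. When $n\not\equiv3\bmod4$ the
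invariants involved are torsion, and the answer turns out to be more varied:

\begin{thm}\label{thm1}
Let $n>70$ and assume that neither $n+3$ nor $n+4$ is a power of $2$. Then
$$
\kappa(n)=
\begin{cases}
(n+1)/2 &\text{if $n$ is odd},\\
n/2 &\text{if $n\equiv0\bmod8$},\\
n/2-1 &\text{if $n\equiv2,4\bmod8$},\\
n/2-2 &\text{if $n\equiv6\bmod16$},\\
n/2-3 &\text{if $n\equiv14\bmod16$}.
\end{cases}
$$
\end{thm}
\noindent
The extremal embeddings have the following Smale invariants.

Let $k=\kappa(n)$, let $w$ be the Whitehead square of the bottom cell of
$SO/SO_k$, and let $\eta,\nu,\sigma$ be the Hopf classes. For odd $n$ the
Smale invariant is a multiple of $w$. Up to odd factors, it is $w\circ\eta$
for $n\equiv0\bmod8$, $w\circ\nu$ for $n\equiv2,4\bmod8$, and $w\circ\sigma$
for $n\equiv14\bmod16$. For $n\equiv6\bmod16$ it is the composite of another
class with $\nu$, see Lemma~\ref{real}.

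The upper bounds in Theorem~\ref{thm1} are proved in Section~\ref{van}. The
main work is to show that the classes just listed are non-zero. This is done
with $K$-theory in Section~\ref{kth} and with Steenrod operations in
Section~\ref{steen}. The proof is completed in Section~\ref{pfthm1}.

We also obtain the optimal form of the second half of Kervaire's theorem:
\begin{cor}\label{cor1}
For $n$ as in Theorem~\ref{thm1}, the largest $k$ for which some embedding
$S^n\to\R^{n+k}$ has a non-trivial normal bundle is $\kappa(n)$.
\end{cor}
\noindent
Corollary~\ref{cor1} is proved in Section~\ref{pfcor1}.

The hypothesis on powers of $2$ cannot be removed. Let
$P_k=\R P^\infty/\R P^{k-1}$, with bottom class $x^k\in H^k(P_k;\Z_2)$.
\begin{thm}\label{thm2}
Let $n>70$.
\begin{itemize}
\item[{\rm (a)}] If $n=2^j-4$ then $\kappa(n)<n/2-1$.
\item[{\rm (b)}] Let $n=2^j-3=2k-1$. Then $\kappa(n)<k$ if and only if there
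is a stable map $S^{2k}\to P_k$ in whose mapping cone $\Sq^{k+1}x^k\ne0$.
This is the case if the stable $(k-1)$-stem contains an element of order two
and Kervaire invariant one. In particular, $\kappa(125)<63$.
\end{itemize}
\end{thm}
\noindent
Theorem~\ref{thm2} is proved in Section~\ref{exc}. We do not determine
$\kappa(n)$ in these two sequences, and we do not treat $n\le70$.

\section{Constructions and definitions}
In this section we introduce the spaces and groups used in the proofs.

\subsection{Notation and basic definitions}
Put $X_k=SO/SO_k$. Let $E(n,k)=\Emb(S^n,\R^{n+k})\subset\pi_n(X_k)$ be the
set of Smale invariants of embeddings. Thus $\kappa(n)$ is the largest $k$
with $E(n,k)\ne0$.

Let $G_k$ be the monoid of degree one self-maps of $S^{k-1}$, let
$F_k\subset G_{k+1}$ consist of the based maps, and let
$G=\bigcup G_k=\bigcup F_k$. Put $Y_k=G/F_k$. Reflections give an inclusion
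$P_k\subset X_k$. As usual $Q=\Omega^\infty\Sigma^\infty$.

Cohomology is reduced and has coefficients in $\Z_2=\Z/2$ unless we say
otherwise. The Steenrod algebra is denoted $A$, and $A(e)$ is the subalgebra
generated by $\Sq^{2^i}$, $i\le e$. The module $H^*(P_k)$ has basis $x^i$,
$i\ge k$. A subscript $(2)$ denotes localization at $2$.

\begin{dfn}
Let $\iota\colon S^k=SO_{k+1}/SO_k\to X_k$ be the inclusion. Define
$w=[\iota,\iota]\in\pi_{2k-1}(X_k)$.
\end{dfn}

\subsection{The relative groups}\label{rel}
In Lemma~\ref{hmap} we construct a map $h\colon X_m\to QP_m$ which extends
the standard inclusion of $P_m$. It is $(2m-1)$-connected.

\begin{dfn}
Let $T_m$ be the suspension spectrum of the mapping cone $QP_m/X_m$ of $h$.
Define
$$
\Gamma_s(m)=\pi_{2m+s}(T_m)_{(2)},\qquad
\Pi_s(m)=\pi^\st_{m+s}(P_m)_{(2)}.
$$
\end{dfn}

We always have $m\ge35$, and $T_m$ is considered only in degrees at most
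$2m+12$. We call this \emph{the range}. By the Blakers--Massey theorem,
$\pi_i(QP_m,X_m)=\pi_i(T_m)$ in the range. Hence, for $n=2m-1+s$, there is a
$2$-local exact sequence
\begin{equation}\label{ehp}
\pi^\st_{n+1}(P_m)\xrightarrow{H}\Gamma_s(m)\xrightarrow{\partial}
\pi_n(X_m)\xrightarrow{h_*}\pi^\st_n(P_m).
\end{equation}
An element of a stable stem also denotes its image on the bottom cell of
$T_m$ or $P_m$.

\subsection{Extended squares}\label{sq}
Let $L$ be an $(m-1)$-connected spectrum and let
$D_2L=(L\wedge L)_{h\Z_2}$. In the range there is a natural cofibre sequence
\begin{equation}\label{tower}
D_2L\to\Sigma^\infty\Omega^\infty L\to L\xrightarrow{\tau}\Sigma D_2L .
\end{equation}
The group $H^*(D_2L)$ is spanned by transfer classes and by the classes
$a^i\St(z)$. Here $\St(z)$ is the external square of $z\in H^*(L)$, and $a$
generates $H^1(B\Z_2)$. The product in $H^*(\Omega^\infty L)$ of two classes
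from $L$ restricts to a transfer class, namely that of their tensor product.
The map $\tau^*$ kills transfers and
$$
\tau^*(a^i\St(z))=\Sq^{|z|+i+1}z .
$$
In particular, the kernel of $H^*(L)\to H^*(\Omega^\infty L)$ is spanned by
the classes $\Sq^jz$ with $j>|z|$. For these facts see \cite{KM}.

\section{Some remarks on the main results}
In this section we relate the results and their proofs to earlier work.

\begin{rmk}
The translation of the problem into homotopy theory is due to Levine
\cite{Le} and Haefliger \cite{Hae}. Milgram \cite{Mi} computed groups of
knots in the range considered here, and the reduction in Section~\ref{red}
is in the spirit of his work. Those computations concern isotopy classes,
while Theorem~\ref{thm1} concerns their images in $\pi_n(X_k)$. For the
normal bundle problem see also \cite{Mas} and \cite{MR}.
\end{rmk}

\begin{rmk}
The class $w$ was studied by \=Oshima \cite{O}, and the corresponding
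Samelson product by Mahowald \cite{M2}. We prove the facts about $w$ itself
which we need (Lemma~\ref{theta} and Proposition~\ref{wodd}), without claiming
that they are new. A connection between block bundles and the Kervaire
invariant, related to Theorem~\ref{thm2}~(b), is the subject of \cite{LR}.
\end{rmk}

\begin{rmk}
Detecting Whitehead products on spheres by relations in $A$ is a method of
Brown and Peterson \cite{BP} and Mahowald \cite{M1}. Playing $\psi^3$ against
an operation of order two is the idea of Adams and Atiyah \cite{AA}.
Non-vanishing on $S^k$ does not suffice for us. For instance, if
$k\equiv2\bmod4$ then $w\circ\nu$ is $2$-locally zero in $X_k$ by
Lemma~\ref{gamma}~(c), although it is non-zero on $S^k$. This is the reason
for the last two lines in Theorem~\ref{thm1}.
\end{rmk}

\section{Smale invariants of embeddings and stunted projective spaces}
\label{red}
In this section we express $E(n,k)_{(2)}$ through the groups $\Gamma_s$ and
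$\Pi_s$. We start from the following result of \cite{Hae}.

\begin{thmH}
For $k\ge3$, $E(n,k)$ is the kernel of $\pi_n(X_k)\to\pi_n(G/G_k)$. The
homotopy fibre of $X_k\to G/G_k$ is $(2k-4)$-connected.
\end{thmH}

\begin{lma}\label{cart}
For $k\ge3$, $E(n,k)$ is the image in $\pi_n(X_k)$ of the kernel of
$\pi_n(X_{k-1})\to\pi_n(Y_{k-1})$. It is contained in the kernel of
$\pi_n(X_k)\to\pi_n(Y_k)$.
\end{lma}
\begin{proof}
Since $SO_k/SO_{k-1}=S^{k-1}=G_k/F_{k-1}$, the square
$$
\begin{CD}
X_{k-1} @>>> X_k\\
@VVV @VVV\\
Y_{k-1} @>>> G/G_k
\end{CD}
$$
is homotopy cartesian. So the vertical maps have the same fibre, which gives
the first statement. The second follows from $G_k\subset F_k$.
\end{proof}

\begin{lma}\label{hmap}
There are maps $h\colon X_m\to Y_m\to QP_m$, compatible with the passage from
$m$ to $m+1$, which restrict to the standard inclusion on $P_m$. The map
$Y_m\to QP_m$ is $2$-locally $(3m-2)$-connected.
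\end{lma}
\begin{proof}
The maps $P_m\to X_m\to Y_m$ are the values at $\R^m$ of natural
transformations $P(V)\to X(V)\to Y(V)$ of functors of an inner product space
$V$. Call a transformation \emph{close} if it is $(2\dim V-c)$-connected for
some constant $c$. A close transformation induces an equivalence of first
Taylor approximations, see \cite{W} and its erratum.

The transformation $P(V)\to X(V)$ is close by the cell structure of Stiefel
manifolds, and $X(V)\to Y(V)$ is close by Haefliger's theorem and the square
above. Also $P(V)\to QP(V)$ is close, and $QP(V)$ is homogeneous of degree
one. So all three functors have first approximation $QP(V)$. This defines
the maps.

The space $\Omega Y(V)$ is the fibre of $\Omega^VS^V\to\Omega^VQS^V$ over the
identity. Let $I_r$ be the $r$-th Goodwillie approximation of the identity
functor. The map $I_2(S^V)\to QS^V$ is a principal fibration with fibre
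$\Omega^{\infty+1}D_2S^V$, and $D_2S^V=\Sigma^\infty S^V\wedge P(V)$. So
$S^V\to I_2(S^V)$ induces a close transformation
$\Omega Y(V)\to\Omega QP(V)$. Its target is homogeneous of degree one, so it
is the first approximation of $\Omega Y(V)$.

Now $S^m\to I_3(S^m)$ is $(4m-3)$-connected, and $I_3(S^m)\to I_2(S^m)$ is a
$2$-local equivalence by \cite{AM}. Hence $\Omega Y_m\to\Omega QP_m$ is
$2$-locally $(3m-3)$-connected.
\end{proof}

\begin{lma}\label{coh}
In the range, $H^*(T_m)=b^m\Z_2[a,b]$, where $|a|=1$, $|b|=2$, and the total
square is given by
$$
\Sq(a^ib^j)=a^ib^j(1+a)^i(1+a+b)^j .
$$
The maps $T_m\to T_{m+1}$ induce the obvious inclusions, and there is an
exact sequence
\begin{equation}\label{les}
\cdots\to\Pi_s(m)\to\Gamma_s(m)\to\Gamma_{s-2}(m+1)
\xrightarrow{\delta}\Pi_{s-1}(m)\to\cdots .
\end{equation}
The bottom cell $1\in\Gamma_0(m)$ satisfies $\partial1=\pm w$.
\end{lma}
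\begin{proof}
Let $\bar x_i\in H^i(QP_m)$ be the class defined by $x^i$. By compatibility,
$h^*\bar x_i$ is pulled back from the bottom class of $X_i$. These classes
form the usual simple system of generators of $H^*(X_m)$.

Let $S$ be the span of the $\bar x_i$ and the $\bar x_i\bar x_j$, $i<j$.
Since $\bar x_i^2=\bar x_{2i}$, it is an $A$-submodule in the range, and
$h^*$ maps it isomorphically onto $H^*(X_m)$. The sequence \eqref{tower}
splits for a suspension spectrum. Hence
$$
H^*(T_m)=\ker h^*\cong H^*(QP_m)/S\cong H^*(D_2P_m)/(\text{transfers}).
$$
Restriction to the diagonal $(B\Z_2)_+\wedge P_m$ kills exactly the
transfers. It sends $a^i\St(x^j)$ to $a^ib^j$, where $b=x^2+ax$. This gives
the description of the cohomology.

In the range, $QS^m/S^m$ is stably $D_2S^m=\Sigma^mP_m$. The inclusion of
$(QS^m,S^m)$ thus gives a map $\Sigma^mP_m\to T_m$, whose composite to
$T_{m+1}$ is null. In cohomology it is the quotient by $b^{m+1}\Z_2[a,b]$. So
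$\Sigma^mP_m\to T_m\to T_{m+1}$ is a $2$-local cofibre sequence in the range,
which gives \eqref{les}. Finally, the generator of $\pi_{2m}(QS^m,S^m)$ has
the Whitehead square as boundary.
\end{proof}

\begin{prp}\label{main}
Let $k\ge36$, $0\le s\le7$, and $n=2k-1+s$. Then $E(n,k)_{(2)}$ is the image
in $\pi_n(X_k)_{(2)}$ of the kernel of
$h_*\colon\pi_n(X_{k-1})_{(2)}\to\pi_n^\st(P_{k-1})_{(2)}$. Equivalently,
$$
E(n,k)_{(2)}=\partial\bigl(\ker(\delta\colon\Gamma_s(k)\to\Pi_{s+1}(k-1))\bigr).
$$
\end{prp}
\begin{proof}
The first statement follows from Lemmas~\ref{cart} and~\ref{hmap}. By
\eqref{ehp} the kernel of $h_*$ is $\partial\Gamma_{s+2}(k-1)$. By
\eqref{les} the image of $\Gamma_{s+2}(k-1)$ in $\Gamma_s(k)$ is $\ker\delta$.
\end{proof}

\section{Vanishing and realization of Smale invariants}\label{van}
In this section we prove the upper bounds and find the candidates for the
lower bounds. Throughout, $k\ge36$.

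\subsection{The prime $2$}
We use the following known groups, see \cite{P} and \cite{HoM}.
\begin{itemize}
\item[(P1)] $\Pi_1(m)$ is $\Z_2$, $\Z_4$, $0$ for $m\equiv1,2,3\bmod4$,
respectively. In the first two cases $\eta$ is the element of order two.
\item[(P2)] If $m\equiv1\bmod4$ then $\Pi_2(m)=\Z_8$ and $\eta^2\ne0$. A
generator has non-zero Hurewicz image modulo $2$.
\item[(P3)] If $m\equiv1,2\bmod4$ then $\Pi_3(m)$ is generated by $\nu$.
\item[(P4)] If $m\equiv5\bmod8$ then $\Pi_5(m)=0$.
\item[(P5)] If $m\equiv0\bmod8$ then $\Pi_3(m)=\Z_8\oplus\Z_8$ and
$\Pi_6(m)=\Z_2\oplus\Z_2$.
\end{itemize}

\begin{lma}\label{gamma}
\begin{itemize}
\item[{\rm (a)}] If $k$ is odd then $\Gamma_1(k)=0$.
\item[{\rm (b)}] If $k\equiv1\bmod4$ then $\Gamma_1(k+1)=\Z_4$, the map
$\delta\colon\Gamma_1(k+1)\to\Pi_2(k)$ is injective, and $\Gamma_3(k)$ is
generated by $\nu$.
\item[{\rm (c)}] If $k\equiv2\bmod4$ then $\Gamma_3(k)=0$.
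\item[{\rm (d)}] If $k\equiv5\bmod8$ then $\Gamma_5(k)=0$.
\end{itemize}
\end{lma}
\begin{proof}
(a) We have $\Sq^1b^k=ab^k$ and $\Sq^2b^k\ne0$. So the map
$T_k\to\Sigma^{2k}H\Z_2$ given by $b^k$ is bijective on cohomology through
degree $2k+1$ and injective in degree $2k+2$. Its cofibre is therefore
$2$-locally $(2k+2)$-connected.

(b) By (a), $\delta$ maps $\Gamma_0(k+1)$ onto $\Pi_1(k)$. Thus
$\delta(1)=\eta$ and $\delta(\eta)=\eta^2\ne0$. The group $\Gamma_1(k+1)$ is
a quotient of $\Pi_1(k+1)=\Z_4$, in which $\eta$ is the element of order two.
This proves the first two claims. The third follows from \eqref{les} and
(P3).

(c) By (a), $\Gamma_3(k)$ is the cokernel of
$\delta\colon\Gamma_2(k+1)\to\Pi_3(k)$. Since $\Pi_1(k+1)=0$, some
$\gamma\in\Gamma_2(k+1)$ maps to $1\in\Gamma_0(k+2)$. Then $b^{k+2}$ is
non-zero on $\gamma$.

Suppose that $\delta\gamma$ is an even multiple of $\nu$. Then it has Adams
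filtration at least two, so the top class of
$\Sigma^kP_k\cup_{\delta\gamma}e^{2k+4}$ spans an $A$-module summand. This
complex maps to $T_k$, and $b^{k+2}$ pulls back to the top class. That is
impossible, because $b^{k+2}$ is decomposable:
$$
b^{k+2}=\Sq^4b^k+\tbinom{k/2}{2}\Sq^1(a^3b^k).
$$
By (P3), $\delta\gamma$ therefore generates $\Pi_3(k)$.

(d) This follows from \eqref{les}, (P4), and (c).
\end{proof}

\subsection{Odd primes}
\begin{lma}\label{odd}
Let $m\ge35$ be odd and let $n\le2m+4$ be even. Then
$\pi_n(X_m)\to\pi_n(Y_m)$ is injective at every odd prime $p$.
\end{lma}
\begin{proof}
The $p$-local cohomology of $X_m$ is an exterior algebra on classes $y_j$ of
degree $4j-1$, $2j>m$, which correspond to the Pontryagin classes $p_j$. The
lowest degrees are $2m+1$ and $2m+5$. So $\pi_n(X_m)$ vanishes at $p$ unless
$p=3$ and $n=2m+4$. In that case it is generated by $\alpha_1$ on the bottom
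cell, and it vanishes if $\mathcal P^1$ is non-zero on the bottom class.

We have $H_i(Y_m;\Z_3)=H_{i+m}(QS^m,S^m;\Z_3)$ for $i\le2m+5$, by the
description of $\Omega Y_m$ in the proof of Lemma~\ref{hmap}. The latter
groups are spanned by the Dyer--Lashof classes $\beta^\epsilon Q^j$ of the
fundamental class, $2j>m$. So they have rank one for $i=2m+1$ and $i=2m+5$.

The Wu classes $q_j\in H^{4j}(BG;\Z_3)$, defined by $\mathcal P^jU=q_jU$,
restrict to $\pm p_j$ on $BSO$. They vanish on $BF_m$ for $2j>m$. Hence the
$y_j$ modulo $3$ come from $Y_m$, and $H^i(Y_m;\Z_3)\to H^i(X_m;\Z_3)$ is
bijective in both degrees. If $\alpha_1$ on the bottom cell vanishes in
$Y_m$, then $\mathcal P^1$ is non-zero on the bottom class of $Y_m$. The same
then holds in $X_m$, so $\alpha_1$ vanishes there too.
\end{proof}

\begin{prp}\label{upper}
The group $E(n,k)$ vanishes in each of the following cases:
\begin{itemize}
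\item[{\rm (a)}] $n=2k$ and $k\not\equiv0\bmod4$;
\item[{\rm (b)}] $n=2k+2$ and $k\equiv2\bmod4$;
\item[{\rm (c)}] $n=2k+4$ and $k\equiv5\bmod8$.
\end{itemize}
\end{prp}
\begin{proof}
At $2$, combine Proposition~\ref{main} with Lemma~\ref{gamma}. At odd primes,
combine Lemma~\ref{cart} with Lemma~\ref{odd}, taking $m=k$ if $k$ is odd and
$m=k-1$ if $k$ is even.
\end{proof}

\subsection{Classes realized by embeddings}
\begin{lma}\label{real}
\begin{itemize}
\item[{\rm (a)}] If $k\not\equiv2\bmod4$ then $w$, $w\circ\eta$, $w\circ\nu$,
and $w\circ\sigma$ lie in the groups $E(n,k)_{(2)}$. If $k\equiv2\bmod4$ then
$2w\in E(2k-1,k)_{(2)}$.
\item[{\rm (b)}] If $k\equiv1\bmod8$ then there is $\gamma\in\Gamma_2(k)$ such
that $a^2b^k$ is non-zero on $\gamma$ and
$\partial(\gamma\nu)\in E(2k+4,k)_{(2)}$.
\end{itemize}
\end{lma}
\begin{proof}
(a) For even $k$, the claims on $w$ and $2w$ follow from
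Proposition~\ref{main} and (P1). For odd $k$, the sphere $S^k$ has a nowhere
zero vector field, so $\iota$ lifts to $X_{k-1}$. The Whitehead square of the
lift is killed by $h_*$, since $QP_{k-1}$ is a loop space. Finally, the
kernel of $h_*$ is closed under composition with suspensions.

(b) Let $\gamma$ be the image of a generator of $\Pi_2(k)=\Z_8$. By (P2),
$a^2b^k$ is non-zero on $\gamma$. By Lemma~\ref{gamma}~(b), $2\gamma=0$. So
$\delta\gamma$ has order at most two in $\Z_8\oplus\Z_8$, and it is divisible
by $2$. Then $\delta(\gamma\nu)=0$ by (P5).
\end{proof}

\begin{lma}\label{theta}
Let $k=2m$. There is a homomorphism $\Theta\colon\pi_{2k-1}(X_k)\to\mathbb Q$
with $\Theta(w)=\pm8$ which maps the image of $\pi_{2k-1}(SO)$ into
$(2m-1)!\,\Z$.
\end{lma}
\begin{proof}
Regard $X_k$ as the fibre of $BSO_k\to BSO$. For $z\in\pi_{2k-1}(X_k)$, this
map extends canonically to $BSO_k\cup_ze^{2k}$. Let $e$ be the Euler class.
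The rational class $p_m-e^2$ vanishes on $BSO_k$, so it is a multiple
$\Theta(z)$ of the class of the new cell.

For $z=w$, pull back to $S^k\times S^k$. There $p_m=0$ and $e$ is twice a
generator on each factor, so $e^2=\pm8$. If $z$ comes from a stable bundle
over $S^{2k}$ then $\Theta(z)$ is, up to sign, its Pontryagin number. This is
divisible by $(2m-1)!$ by Bott's theorem.
\end{proof}

\section{Whitehead products and spin representations}\label{kth}
In this section we treat the codimensions divisible by four.

\begin{prp}\label{kprp}
Let $k\ge36$ be divisible by $4$. Then $w\circ\eta$, $w\circ\nu$, and
$w\circ\sigma$ are non-zero in $\pi_*(X_k)_{(2)}$.
\end{prp}

Write $k=2m$, so that $m$ is even. Suppose that $w\circ\beta=0$, where
$\beta\in\pi^\st_{2d-1}$ is an odd multiple of $\eta$, $\nu$, or $\sigma$.
Thus $d=1,2$, or $4$. Put $c=2$ if $d=2$ and $c=1$ otherwise. We derive a
contradiction.

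\subsection{A test space}
The map $w$ extends over $W=S^{2k-1}\cup_\beta e^{2k+2d-1}$. Regard $X_k$ as
the fibre of $B\Spin_k\to B\Spin$. This map extends canonically to the
mapping cone $\mathcal B=B\Spin_k\cup CW$. Since $K^{-1}(B\Spin_k)=0$ and
$\tilde K(W)=0$, we have an exact sequence in complex $K$-theory
$$
0\to I\to K(\mathcal B)\to K(B\Spin_k)\to0,\qquad
I=\tilde K(\Sigma W)=\Z g_0\oplus\Z g_1 .
$$
An element of $K(\mathcal B)$ acts on $I$ through its rank. We take $g_1$ to
come from the top cell. Then
$$
\psi^lg_0=l^kg_0+l^k(l^d-1)\varepsilon g_1,\qquad\psi^lg_1=l^{k+d}g_1,
$$
where $\varepsilon$ represents the complex $e$-invariant of $\beta$. Its
$2$-adic valuation is $-d$, see \cite{Ad2}. It follows that $\psi^2I$ and
$\lambda^2I$ lie in $2^mI$. Also $(3^d-1)\varepsilon$ has valuation $c-1$,
and so
\begin{equation}\label{contra}
\psi^3u\not\equiv u\bmod2^cI\quad
\text{if $u\in I$ has odd $g_0$-coefficient}.
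\end{equation}

Let $\pi_j\in K(B\Spin)$ be the complexified $KO$-theory Pontryagin classes.
On a maximal torus, $\pi_j$ is the $j$-th elementary symmetric function of
the $y_i=t_i+t_i^{-1}-2$. Its Chern character starts in degree $4j$.
Pull these classes back to $\mathcal B$. Then $\pi_j\in I$ for $j>m$, and
$\pi_j=0$ if $4j>4m+2d$.

Let $\mathcal S$ be the $\lambda$-ring of symmetric polynomials in
$y_1,\dots,y_{m+2}$. We have obtained a $\lambda$-ring map
$\mathcal S\to K(\mathcal B)$. The classes $\pi_1,\dots,\pi_m$ are
algebraically independent on $B\Spin_k$. So an element of $\mathcal S$ which
vanishes on $B\Spin_k$ maps into
$$
J=\Z\pi_{m+1}+\Z\pi_{m+2}\subset I .
$$

For an integer $l$ put $L_l=\sum_{j=0}^ml^{m-j}\pi_j$. On $B\Spin_k$ this is
$\prod_{i\le m}(l+y_i)$. Let $\Delta_\pm$ be the half-spin representations,
and put $D=\Delta_++\Delta_-$ and $D'=\Delta_+-\Delta_-$. These have
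characters $\prod(t_i^{1/2}\pm t_i^{-1/2})$. Hence, on $B\Spin_k$,
\begin{gather*}
D^2=L_4,\qquad (D')^2=L_0,\qquad\psi^2D=L_2,\qquad\psi^2D'=DD',\\
\psi^3D=L_1D,\qquad\psi^3D'=L_3D'.
\end{gather*}
Using $2\lambda^2z=z^2-\psi^2z$, we obtain
$$
\lambda^2\Delta_\pm=\Lambda,\qquad\Delta_+\Delta_-=V,\qquad
\psi^3\Delta_+=R_+\Delta_++R_-\Delta_- ,
$$
where
$$
\Lambda=\tfrac18(L_4+L_0-2L_2),\qquad V=\tfrac14(L_4-L_0),\qquad
R_\pm=\tfrac12(L_1\pm L_3)
$$
are integral combinations of $1,\pi_1,\dots,\pi_m$. Moreover
$\psi^2L_3=L_1L_3$ on $B\Spin_k$, and so $\lambda^2R_+=\lambda^2R_-$ there.

Choose lifts of $\Delta_\pm$ to $K(\mathcal B)$ and denote them by the same
symbols. The following elements lie in $I$:
$$
u_\pm=\lambda^2\Delta_\pm-\Lambda,\qquad v=\Delta_+\Delta_--V,\qquad
c_2=\psi^2D-L_2,\qquad c_4=D^2-L_4 .
$$
Put $q=c_2+2u_++2u_-$. Then $\Delta_+^2+\Delta_-^2=L_2+4\Lambda+q$.

\begin{lma}\label{div}
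We have $J\subset2^cI$. If $d=2$ then $q\in2I$.
\end{lma}
\begin{proof}
Put $z_2=\psi^2D$ and $z_4=D^2$. For $l=2,4$, consider
$$
d_l=l^2z_l-\prod_{i\le m+2}(l+y_i)=l^2c_l-l\pi_{m+1}-\pi_{m+2}\in I .
$$
Let $U=\prod_{i\le m+2}(1+y_i)$, which has rank one. In $\mathcal S$, the
operation $\psi^3$ multiplies $\prod(2+y_i)$ by $\psi^2U$ and $\prod(4+y_i)$
by $U^2$. Also $\psi^3D=UD+z$ for some $z\in I$. Hence
$$
\psi^3z_2=(\psi^2U)z_2+\psi^2z,\qquad\psi^3z_4=U^2z_4+2^{m+1}z .
$$
It follows that $(\psi^3-1)d_l\in2^mI$.

The determinant of $\psi^3-1$ on $I$ is $(3^k-1)(3^{k+d}-1)$. Its $2$-adic
valuation is at most $6+\log_2(k+4)$, which is at most $m-4$. So
$d_l\in16I$, that is,
$$
2\pi_{m+1}+\pi_{m+2}\equiv4c_2,\qquad4\pi_{m+1}+\pi_{m+2}\equiv0
\qquad\bmod16I .
$$
Thus $\pi_{m+2}\in4I$ and $\pi_{m+1}\equiv-2c_2\bmod8I$, which gives
$J\subset2I$. If $d=2$ then $\pi_{m+2}=0$. In that case $\pi_{m+1}\in4I$, and
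so $c_2\in2I$.
\end{proof}

\subsection{Proof of Proposition~\ref{kprp}}
We show that $u_+$ violates \eqref{contra}.

The map $\iota\vee\iota$ extends to a map $S^k\times S^k\to\mathcal B$ of
degree $\pm1$ on the $2k$-cell. Its composite to $B\Spin$ is null, so
$\Lambda$ pulls back to its rank. On each factor we have the tangent bundle
of $S^k$, for which $\Delta_+-2^{m-1}$ generates $\tilde K(S^k)$. So
$\Delta_+$ pulls back to $2^{m-1}+s_1+s_2+ls_1s_2$, where $s_1,s_2$ are
generators and $l\in\Z$. Since $\lambda^2s_i=-2^{m-1}s_i$, the class $u_+$
pulls back to
$$
(1+2^{m-1}l-2^{k-1}l)s_1s_2 .
$$
Hence $u_+$ has odd $g_0$-coefficient.

Next, $\psi^3\Delta_+=R_+\Delta_++R_-\Delta_-+z$ with $z\in I$. The term $z$
changes $\lambda^2$ of this sum by $2^{m-1}z+\lambda^2z\in4I$. We use the
identity $\lambda^2(R\Delta)=\psi^2R\cdot\lambda^2\Delta+\lambda^2R\cdot\Delta^2$.
Modulo $4I+J$ it gives
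\begin{align*}
\psi^3u_+\equiv{}&\psi^2R_+\cdot\lambda^2\Delta_+
+\psi^2R_-\cdot\lambda^2\Delta_-\\
&+\lambda^2R_+\cdot(\Delta_+^2+\Delta_-^2)
+R_+R_-\Delta_+\Delta_--\psi^3\Lambda .
\end{align*}
Substitute the definitions of $u_\pm$, $q$, and $v$. The terms from
$\mathcal S$ add up to an element which vanishes on $B\Spin_k$, and which
therefore lies in $J$. With $r_\pm=(1\pm3^m)/2$ the rank of $R_\pm$, we get
$$
\psi^3u_+\equiv r_+u_++r_-u_-+\tbinom{r_+}{2}q+r_+r_-v\quad\bmod4I+J .
$$
Since $m$ is even, $r_+\equiv1$ and $r_-\equiv0$ modulo $4$, and
$\binom{r_+}2$ is even. By Lemma~\ref{div}, $\psi^3u_+\equiv u_+\bmod2^cI$.
This contradicts \eqref{contra}.\qed

\section{Whitehead products and Steenrod operations}\label{steen}
In this section we treat the odd codimensions $k\ge37$. By \eqref{ehp}, the
task is to show that certain classes are not in the image of $H$.

We use the following fact:
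\begin{equation}\label{fact}
\Sq^j\in\sum_{i\le e}\Sq^{2^i}A\quad\text{if $2^{e+1}$ does not divide $j$}.
\end{equation}
Indeed, let $j>2^i$ be an odd multiple of $2^i$. The Adem relation for
$\Sq^{2^i}\Sq^{j-2^i}$ contains $\Sq^j$. Its other terms are of the form
$\Sq^{j-l}\Sq^l$ with $0<l<2^i$. So \eqref{fact} follows by induction on $i$.

\subsection{The first stage of an Adams resolution}
Put $P=\Sigma^\infty P_k$ and $M=H^*(P)$. Let
$P\to K=\bigvee_{i\ge k}\Sigma^iH\Z_2$ represent the classes $x^i$, and let
$P'$ be its fibre. The module $C=H^*(K)$ is free on generators $g_i$, and
$N=H^*(\Sigma P')$ is the kernel of $C\to M$. It lies in degrees greater than
$k$. An element $r\in N$ defines a class
$\bar r\in H^{|r|-1}(\Omega^\infty P')$. Let $B\subset N$ be the span of all
$\Sq^jc$ with $c\in C$ and $j>|c|$.

\begin{lma}\label{phi}
In the range there is an $A$-linear surjection $\Phi\colon B\to H^*(T_k)$ of
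degree $-1$ with the following properties.
\begin{itemize}
\item[{\rm (a)}] For $j>|c|$, $\Phi(\Sq^jc)$ equals $a^{j-|c|-1}b^{|c|}$ if
$c\notin N$ and $0$ if $c\in N$. In particular, $\ker\Phi$ is spanned by the
$\Sq^jr$ with $r\in N$ and $j>|r|$.
\item[{\rm (b)}] The map $\Omega^\infty P'\to QP_k\to QP_k/X_k$ pulls
$\Phi(r)$ back to $\bar r$.
\end{itemize}
\end{lma}
\begin{proof}
By Section~\ref{sq}, $B$ is the kernel of $C\to H^*(\Omega^\infty K)$. Regard
$r\in B$ as a class of the pair $(K,P)$. Its pull-back to
$(\Omega^\infty K,QP_k)$ is then the coboundary of a class
$U_r\in H^*(QP_k)$. This class is unique modulo the image of
$H^*(\Omega^\infty K)$, which is the submodule $S$ in the proof of
Lemma~\ref{coh}. Define $\Phi(r)$ as the class of $U_r$ in
$H^*(QP_k)/S=H^*(T_k)$. This map is $A$-linear.

The pair formed by the path space of $\Omega^\infty K$ and $\Omega^\infty P'$
maps to $(\Omega^\infty K,QP_k)$. It follows that $U_r$ pulls back to
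$\bar r$. Since $S$ pulls back to zero, this proves (b).

For (a), represent $r=\Sq^jc$ by a cocycle on $K$ which vanishes on $P$. Its
pull-back to $\Sigma^\infty\Omega^\infty K$ is the coboundary of a cochain
$U$. On $QP_k$ this cochain is a cocycle representing $U_r$. On $D_2K$ it is
a cocycle representing a class $\zeta$ with $\tau^*\zeta=r$. By adding a
cocycle to $U$ we may arrange that $\zeta=a^{j-|c|-1}\St(c)$. Restriction to
$D_2P$ gives the formula. Since $M$ has rank at most one in each degree, the
formula shows that $\Phi$ is onto and has the stated kernel.
\end{proof}

\subsection{The Whitehead square}
\begin{prp}\label{wodd}
Let $k$ be odd. Then $w=0$ if and only if there is a stable map
$f\colon S^{2k}\to P_k$ in whose mapping cone $\Sq^{k+1}x^k\ne0$. There is no
such map unless $k+1$ is a power of $2$.
\end{prp}
\begin{proof}
Here $2w=0$, and $\Gamma_0(k)=\Z_2$ is detected by $b^k$. So $w=0$ if and
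only if $b^k$ is non-zero on $H(f)$ for some $f$. As $x^{2k}=\Sq^kx^k$, every
$f$ is zero on cohomology and lifts to a map $f'$ into $P'$. By
Lemma~\ref{phi}, the value of $b^k$ on $H(f)$ is the value of
$\Sq^{k+1}g_k\in N$ on $\Sigma f'$. This is the coefficient of the top class
in $\Sq^{k+1}x^k$, computed in the mapping cone of $f$.

Now let $k+1=2^eo$ with $o\ge3$ odd. Put $t=2k+1$, and let $\tilde M$ be the
cohomology of the mapping cone. We show by induction on $i\le e$ that
$\Sq^{2^i}\tilde M^{t-2^i}=0$.

The integer $t-2^{i+1}$ is at least $k$ and is congruent to $-1$ modulo
$2^{i+1}$. So $\tilde M^{t-2^i}$ is spanned by $\Sq^{2^i}x^{t-2^{i+1}}$. By
the Adem relation, $\Sq^{2^i}\Sq^{2^i}$ is a sum of terms
$\Sq^{2^{i+1}-l}\Sq^l$ with $0<l<2^i$. By \eqref{fact} and the inductive
hypothesis, these vanish as maps into degree $t$. This completes the
induction. By \eqref{fact} again, $\Sq^{k+1}x^k=0$.
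\end{proof}

\subsection{Composites with $\nu$}
We write $\Ext^{i,t}(M)$ for $\Ext^{i,t}(M,\Z_2)$.

\begin{lma}\label{detect}
Let $n=2k+2$ or $n=2k+4$, and let $e\ge2$. Assume the following.
\begin{itemize}
\item[{\rm (i)}] $\Ext_A^{0,n+1}(M)=0$ and $\Ext_A^{1,n+2}(M)=0$.
\item[{\rm (ii)}] The restriction
$\Ext_A^{2,n+3}(M)\to\Ext_{A(e)}^{2,n+3}(M)$ is zero.
\item[{\rm (iii)}] No $j$ with $n/2+1<j\le n+2-k$ is divisible by $2^{e+1}$.
\end{itemize}
Let $\gamma\in\pi_{n-2}(T_k)_{(2)}$. Suppose that there is a relation
$\Sq^4z_4+\Sq^2z_2+\Sq^1z_1=0$ in $H^{n+2}(T_k)$ in which $z_4$ is non-zero
on $\gamma$. Then $\partial(\gamma\nu)\ne0$.
\end{lma}
\begin{proof}
Otherwise $\gamma\nu=H(f)$ for some $f\in\pi_{n+1}(P)_{(2)}$. By (i), $f$ has
a lift $f'\in\pi_{n+1}(P')_{(2)}$ which is zero on cohomology. Let $\tilde P$
be the mapping cone of $f'$, and put $\tilde N=H^*(\Sigma\tilde P)$. This is
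an extension of $N$ by one class $y$ of degree $n+3$.

The extension is classified in $\Ext_A^{1,n+3}(N)=\Ext_A^{2,n+3}(M)$. Since
$C$ is free over $A(e)$, (ii) gives an $A(e)$-linear section
$\rho\colon N\to\tilde N$. Let $L\subset N^{n+3}$ and
$\tilde L\subset\tilde N^{n+3}$ be the spans of the classes $\Sq^jr$ with
$j\ge|r|$. The exponents $j$ which occur are among those in (iii). By
\eqref{fact}, $\rho(\Sq^jr)=\Sq^j\rho(r)$ for these $j$. Therefore
$\tilde L=\rho(L)$, and in particular $y\notin\tilde L$.

Let $Z=\Omega^\infty P'\cup_{f'}e^{n+2}$. The map
$Z\to\Omega^\infty\tilde P$ is a cohomology isomorphism through degree $n+2$.
By Section~\ref{sq}, the kernel of $\tilde N^{n+3}\to H^{n+2}(Z)$ is
$\tilde L$. So the class of the new cell is non-zero in $H^{n+2}(Z)$.

Write $z_i=\Phi(r_i)$. By Lemma~\ref{phi}~(a), $\sum\Sq^ir_i\in L$. Hence
$\sum\Sq^i\rho(r_i)\in\tilde L$, and this class vanishes on $Z$. By
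Lemma~\ref{phi}~(b), its image in $H^{n+2}(Z)$ is the pull-back of
$\sum\Sq^iz_i$ under the stable map $Z\to T_k\cup_{\gamma\nu}e^{n+2}$.

In $T_k\cup_{\gamma\nu}e^{n+2}$, the class $\sum\Sq^iz_i$ vanishes on $T_k$.
It is non-zero on $S^{n-2}\cup_\nu e^{n+2}$, because $\Sq^4$ detects $\nu$.
So it is the class of the new cell, whose pull-back to $Z$ is non-zero. This
is a contradiction.
\end{proof}

To check the hypotheses we use three known results.
\begin{itemize}
\item[(E1)] The products $h_ih_l$ with $l=i$ or $l\ge i+2$ form a basis of
$\Ext_A^2(\Z_2)$, and $h_i^2h_l\ne0$ for $l\ge i+2$, see \cite{Ad1}.
\item[(E2)] $\Ext^{i,t}_{A(e)}(\Z_2)=0$ for $t>i(2^{e+1}-1)$, by the May
spectral sequence. The group $\Ext^{2,t}_{A(2)}(\Z_2)$ is non-zero only for
$t=2,4,5,8$, see \cite{SI}.
\item[(E3)] $\Ext^{i,t}_{A(e)}(\Z_2[x^{\pm1}])$ is the sum of the groups
$\Ext^{i,q}_{A(e-1)}(\Z_2)$ with $q\equiv t+1\bmod2^{e+1}$, see \cite{LDMA}.
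\end{itemize}
The quotient $\Z_2[x^{\pm1}]/M$ lies in degrees below $k$. So by (E2), the
group in (E3) maps onto $\Ext^{i,t}_{A(e)}(M)$ whenever
\begin{equation}\label{range}
t-k\ge(i+1)(2^{e+1}-1).
\end{equation}

\begin{lma}\label{ext}
The hypotheses {\rm (i)--(iii)} of Lemma~\ref{detect} hold, for a suitable
$e$, in the following two cases:
\begin{itemize}
\item[{\rm (a)}] $n=2k+2$, $k\equiv1\bmod4$, and $k+3$ is not a power of $2$;
\item[{\rm (b)}] $n=2k+4$, $k\equiv1\bmod8$, and $k\ge41$.
\end{itemize}
\end{lma}
\begin{proof}
In case (a), $x^{n+1}=\Sq^2x^{n-1}$. In case (b), $x^{n+1}=\Sq^8x^{n-7}$. So
$\Ext_A^{0,n+1}(M)=0$.

Consider an extension of $M$ by a class of degree $t=n+2$. It splits if and
only if the new class is indecomposable. As $t$ is even and $k$ is odd,
$x^{t-2^i}=\Sq^1x^{t-2^i-1}$ whenever $i\ge2$ and $t-2^i\ge k$. Also
$$
\Sq^{2^i}\Sq^1=\Sq^1\Sq^{2^i}+\Sq^2\Sq^{2^i-1}\quad(i\ge2).
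$$
So the decomposables of degree $t$ are the same over $A$ and over $A(1)$. It
therefore suffices to split the extension over some $A(e)$ with $e\ge1$. In
case (a), $t+1\equiv3\bmod4$, and (E3) gives $\Ext^{1,t}_{A(1)}(M)=0$. In
case (b), $t+1\equiv9\bmod16$, and (E3) gives $\Ext^{1,t}_{A(3)}(M)=0$. This
proves (i).

From now on $t=n+3$. In case (b), take $e=3$. Then $t+1\equiv10\bmod16$, and
\eqref{range} holds for $i=2$ because $t-k=k+7\ge45$. By (E2) and (E3),
$\Ext^{2,t}_{A(3)}(M)=0$. The integers in (iii) are $k+4$, $k+5$, $k+6$, and
none is divisible by $16$.

In case (a), write $k+3=2^eo$ with $o\ge3$ odd and $e\ge2$. The integers in
(iii) are $k+3$ and $k+4$, so (iii) holds. To prove (ii), filter $M$ by
degree. This gives a spectral sequence converging to $\Ext_A(M)$, with
$E_1$-term spanned by classes $z[m]$, where $z\in\Ext_A(\Z_2)$ and $m\ge k$.

If $m+1$ is an odd multiple of $2^i$, then $\Sq^jx^{m-j}=0$ for $0<j<2^i$,
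while $\Sq^{2^i}x^{m-2^i}=x^m$. So $d_r(z[m])=0$ for $r<2^i$, and
$$
d_{2^i}(z[m])=h_iz[m-2^i]\quad\text{if $m-2^i\ge k$}.
$$
We claim that no class $h_ih_l[m]$ with $t-m=2^i+2^l\le2^{e+2}-2$ survives.
Note that $t+1=2(k+3)$ is divisible by $2^{e+1}$.

If $l=i$ then $i\le e$. So $m+2^i+1=t+1-2^i$ is an odd multiple of $2^i$, and
$h_i^2[m]=d_{2^i}(h_i[m+2^i])$.

If $l\ge i+2$ then $l\le e+1$ and $i\le e-1$. So $m+1$ is an odd multiple of
$2^i$, and $m-2^i\ge t-3\cdot2^e>k$. Thus
$d_{2^i}(h_ih_l[m])=h_i^2h_l[m-2^i]$, which is non-zero on $E_1$ by (E1). It
is not hit by a shorter differential, since $\Ext_A^{2,q}(\Z_2)=0$ for
$2^i+2^l<q<2^{i+1}+2^l$. This proves the claim.

Consequently every element of $\Ext_A^{2,t}(M)$ comes from the quotient of
$M$ concentrated in degrees $m$ with $t-m>2^{e+2}-2$. By (E2),
$\Ext^{2,t}_{A(e)}$ vanishes on that quotient. This proves (ii).
\end{proof}

\begin{prp}\label{nuodd}
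\begin{itemize}
\item[{\rm (a)}] If $k\equiv1\bmod4$ and $k+3$ is not a power of $2$, then
$w\circ\nu\ne0$.
\item[{\rm (b)}] If $k\equiv1\bmod8$ and $k\ge41$, then the class
$\partial(\gamma\nu)$ of Lemma~\ref{real}~{\rm (b)} is non-zero.
\end{itemize}
\end{prp}
\begin{proof}
By Lemma~\ref{coh}, we have the relations
\begin{align*}
\Sq^4b^k&=\tbinom k4\bigl(\Sq^2(a^2b^k)+\Sq^1(ab^{k+1})\bigr)
&&\text{for $k\equiv1\bmod4$},\\
\Sq^4(a^2b^k)&=\Sq^1(a^3b^{k+1})&&\text{for $k\equiv1\bmod8$}.
\end{align*}
Apply Lemmas~\ref{detect} and~\ref{ext}, to the bottom cell in (a) and to
$\gamma$ in (b).
\end{proof}

\section{The largest codimension and normal bundles}
In this section we prove Theorem~\ref{thm1} and Corollary~\ref{cor1}.

\subsection{Proof of Theorem~\ref{thm1}}\label{pfthm1}
Let $k$ be the value claimed for $\kappa(n)$. Since $n>70$, we have $k\ge36$.

We first show that $E(n,l)=0$ for $l>k$. For $l>(n+1)/2$ this is Kervaire's
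theorem. The remaining cases all have $n$ even, and they are covered by
Proposition~\ref{upper}:
\begin{itemize}
\item[(a)] $l=n/2$, when $n\not\equiv0\bmod8$;
\item[(b)] $l=n/2-1$, when $n\equiv6\bmod8$;
\item[(c)] $l=n/2-2$, when $n\equiv14\bmod16$.
\end{itemize}

By Lemma~\ref{real}, the class in the third column of the following table
lies in $E(n,k)_{(2)}$. It is non-zero by the result in the last column.
\begin{center}
\begin{tabular}{llll}
$n$ & $k$ & class & \\ \hline
$3\bmod4$ & even & $2w$ & Lemma~\ref{theta}\\
$1\bmod4$ & odd & $w$ & Proposition~\ref{wodd}\\
$0\bmod8$ & $0\bmod4$ & $w\circ\eta$ & Proposition~\ref{kprp}\\
$2\bmod8$ & $0\bmod4$ & $w\circ\nu$ & Proposition~\ref{kprp}\\
$4\bmod8$ & $1\bmod4$ & $w\circ\nu$ & Proposition~\ref{nuodd}~(a)\\
$6\bmod16$ & $1\bmod8$ & $\partial(\gamma\nu)$ & Proposition~\ref{nuodd}~(b)\\
$14\bmod16$ & $4\bmod8$ & $w\circ\sigma$ & Proposition~\ref{kprp}
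\end{tabular}
\end{center}
In the second row $n+3=2(k+1)$, and in the fifth row $n+4=2(k+3)$. In the
sixth row $n\ge86$, so $k\ge41$. The hypotheses of the quoted results are
therefore satisfied.\qed

\subsection{Proof of Corollary~\ref{cor1}}\label{pfcor1}
In codimension greater than $\kappa(n)$ every embedding is regularly
homotopic to the standard one, so its normal bundle is trivial. Let
$k=\kappa(n)$. An immersion has trivial normal bundle if and only if its
Smale invariant lies in the image of $\pi_n(SO)\to\pi_n(X_k)$.

If $n\equiv2,4,5,6\bmod8$ then $\pi_n(SO)=0$, and we are done.

Let $n=8l$ or $8l+1$, so that $l\ge9$ and $k\ge4l$. By \cite{BM}, the map
$\pi_{4j-1}(SO_{2j+1})\to\pi_{4j-1}(SO)$ is onto for $j>4$. So a generator of
$\pi_{8l-9}(SO)$ comes from $SO_{4l-3}$. Let $\mu\in\pi_9^\st$ be the element
of \cite{Ad2} which is detected by $KO$. The composites of this generator
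with $\mu$ and $\mu\eta$ generate $\pi_{8l}(SO)$ and $\pi_{8l+1}(SO)$. Hence
$\pi_n(SO)\to\pi_n(X_k)$ is zero.

Finally, let $n=4m-1$. An odd multiple of $2w$ is the Smale invariant of an
embedding, and $\Theta$ takes an odd multiple of $16$ on it. Since $32$
divides $(2m-1)!$, Lemma~\ref{theta} shows that this class does not come from
$\pi_n(SO)$.\qed

\section{Spheres of dimensions $2^j-4$ and $2^j-3$}\label{exc}
In this section we prove Theorem~\ref{thm2} and state the question which it
leaves open in odd dimensions.

\subsection{Proof of Theorem~\ref{thm2}}
(a) By Kervaire's theorem and Proposition~\ref{upper}~(a), it suffices to show
that $E(n,k)=0$ for $k=n/2-1=2^{j-1}-3$. At odd primes this follows from
Lemmas~\ref{cart} and~\ref{odd}. At $2$, the group is generated by
$w\circ\nu$, by Proposition~\ref{main} and Lemmas~\ref{gamma}~(b)
and~\ref{real}. This class is the image of the Whitehead product
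$[\iota_k,\nu]\in\pi_{2k+2}(S^k)$. For $k=2^i-3$, $i\ge3$, that product
vanishes because of Mahowald's element $\eta_i$, see \cite{M3} and \cite{GM}.

(b) As $k$ is odd, $X_k$ is $2k$-connected at odd primes. So $E(2k-1,k)$ is
generated by $w$, by Proposition~\ref{main} and Lemma~\ref{real}. The first
statement now follows from Proposition~\ref{wodd}.

Suppose that the $(k-1)$-stem contains an element of order two and Kervaire
invariant one. By \cite{BJM}, the Whitehead square of $S^k$ then equals
$2\alpha$ for some $\alpha\in\pi_{2k-1}(S^k)$. Since $k$ is odd, $\alpha$ is
a suspension and $2\iota=0$ in $\pi_k(X_k)$. Hence
$w=(2\iota)\circ\alpha=0$. The $62$-stem contains such an element by
\cite{X}, which gives the statement for $n=125$.\qed

\subsection{A question}
Hill, Hopkins, and Ravenel \cite{HHR} proved that there are no elements of
Kervaire invariant one above dimension $126$. This does not settle the
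condition in Theorem~\ref{thm2}~(b), since we have not shown that a map as in
that condition yields such an element.

\begin{qst}
Let $k=2^i-1$ be large. Is $\Sq^{k+1}x^k=0$ in the mapping cone of every
stable map $S^{2k}\to P_k$?
\end{qst}

By Theorems~\ref{thm1} and~\ref{thm2}, a positive answer is equivalent to
Kervaire's bound being attained in all sufficiently large odd dimensions.

\end{document}
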